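# Anti-localization and slow drift in a weakly nonlinear β-FPUT chain with a defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov, Shishkina and Borisenkov (arXiv:2504.20162) found numerically that the anti-localization of non-stationary waves persists in a β-FPUT chain with a defect. We prove this for a sufficiently weak nonlinearity and all times. The proof covers every finite defect that has neither a localized mode nor a resonance at the cut-off frequency. The velocity at the defect is $t^{-3/2}$ times a harmonic oscillation, up to a smaller remainder. We also determine the oscillation asymmetry seen in the simulations. Its exponent is not the suggested $3/2$: the mean velocity decays as $t^{-5/3}$, and the displacement drifts to its limit as $t^{-2/3}$. The coefficient is independent of the defect and is given by a Painlevé II function.

## I. Introduction

A pulse applied to a uniform harmonic chain leaves behind an oscillation of order $t^{-1/2}$. A defect can cancel this term in its neighborhood, so that the local decay becomes $t^{-3/2}$. For a heavy isotope the rate goes back to Rubin [1]. The general effect, the anti-localization of non-stationary waves, was described in [2,3]. Jackson [4] attributed the analogous effect at a free end to the linearity of the chain.

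Gavrilov, Shishkina and Borisenkov [5] simulated the β-FPUT chain and concluded that the effect survives. They estimated the decay at a heavy defect as $t^{-3/2}$. They also found a sign-definite component of the velocity, which apparently had the same exponent. Both estimates are numerical.

To our knowledge, no proof was available. The lattice decay theorem of Mielke and Patz [6] needs a nonlinearity of degree higher than four. A cubic force is critical: its effect accumulates at all times, however small $\beta$ is. For the cubic Schrödinger equation with a generic potential, the local decay estimate of Chen and Pusateri [7] has the rate $t^{-1}$, up to a small loss. A chain has two further difficulties, namely umklapp resonances and slowly decaying wave-fronts.

In this paper, we prove the sharp $t^{-3/2}$ asymptotics for weak nonlinearity. We then show that the asymmetry is a wave radiated backwards by the fronts, and we compute it.

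Several tools are borrowed. Nonlinear corrections of a commuting vector field, and Painlevé II fronts, come from work on the modified KdV equation [8]. Normal forms for such fields and wave-packet testing follow [9], and moving energy weights follow [10]. The new ingredients are two local corrected fields for the chain and their coupling to the defect.

Section II formulates the problem, and Sect. III states the results. Sections IV and V derive the asymptotics of the displacement and of the velocity. Section VI treats the semi-infinite chain, and Sect. VII concludes. Appendices A–C contain the linear facts, the construction of the fields, and the a priori estimates.

## II. The mathematical formulation

We use the dimensionless equations of [5]:
$$\dot u_n=v_n,\quad m_n\dot v_n=f_n-f_{n-1},\quad f_n=k_nr_n+\beta_nr_n^3,\quad r_n=u_{n+1}-u_n. \tag{1}$$
Here $m_n,k_n>0$, and $m_n=k_n=1$, $\beta_n=\beta$ for $|n|\ge n_0$. The initial displacements and velocities have finite support. Put
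$$\bar\beta=\max_n|\beta_n|,\qquad P=\sum_n m_nv_n.$$
The unit pulse of [5] has $P=1$. We assume:

**(NL)** For $\Omega\ge2$, the linear chain has no nonzero bounded solution of the form $u_n=\hat u_ne^{i\Omega t}$.

Consider the mass-spring inclusion $m_0=m$, $k_{-1}=k_0=K$. It has a localized mode exactly when $K>K_0=2m/(1+m)$ [5,11]. At $\Omega=2$, substitution gives a bounded even solution only for $K=K_0$, and a bounded odd one only for $K=2$. Thus (NL) means $K<K_0$. For an isotope it means $m>1$.

Set $w_{2n}=\sqrt{m_n}\,v_n$ and $w_{2n+1}=\sqrt{k_n}\,r_n$. Then
$$\dot w=A(w+bw^3),\qquad (Aw)_j=a_jw_{j+1}-a_{j-1}w_{j-1}, \tag{2}$$
where $a_{2n}=\sqrt{k_n/m_n}$, $a_{2n+1}=\sqrt{k_n/m_{n+1}}$, $b_{2n}=0$ and $b_{2n+1}=\beta_n/k_n^2$. The energy $\sum(w^2+\frac12bw^4)$ is conserved. So for small $\bar\beta$ the solution is global and its $\ell^2$ norm $\|w\|$ is bounded.

Let $(Sw)_j=w_{j+1}$ and $\partial=\partial_t$. Define
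$$D=S-S^{-1},\quad C=S+S^{-1},\quad N=C-2,\quad \nabla=S+\operatorname{sign}j,$$
$$\sigma=(-1)^j,\quad \chi=\tfrac12(1-\sigma),\quad c=-\frac j{2t},\quad L=j+tC=t(C-2c).$$
Outside the defect, $\dot w=D(w+\beta\chi w^3)$, and $L$ commutes with $\partial-D$.

Fix a small $\delta>0$ and introduce the local scales
$$x=|j|-2t,\quad d=(x^2+\delta^{-2}t^{2/3})^{1/2},\quad \kappa=(d/t)^{1/2},\quad \mu=(t\kappa)^{-1/2}.$$
They satisfy $\mu\le\kappa$ and $\kappa\mu^2=d\mu^4=1/t$. On $|j|\le4t$ we have $\|\mu^3\|\lesssim t^{-5/6}$ and $\sum d\mu^6\lesssim1/t$.

We use the following conventions.

- The integer $J$ is so large that the defect lies in $|j|\le J/2$ and all difference stencils below are shorter than $J/4$. We write $|\psi|_{\rm loc}=\max_{|j|\le2J}|\psi_j|$.
- Local formulas are written for the left half-chain, where $c>0$. The reflection $u_n\mapsto u_{-n}$ transfers them to the right half.
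- The right side of a pointwise bound is summed over a fixed number of neighboring sites.
- Constants in $\lesssim$ may depend on $\delta$, but they are uniform for small $\bar\beta$. The constant in an exponent $O(\delta)$ does not depend on $\delta$.

## III. An infinite β-FPUT chain with a defect

**Theorem 1.** Assume (NL). Fix $m_n$, $k_n$, $n_0$, the initial data and $\eta>0$. There is $\beta_0>0$ such that the following holds for $\bar\beta\le\beta_0$ and $t\ge1$.

(a) For all $n$,
$$|v_n|+|r_n|\lesssim t^{-1/4}\big(t^{1/3}+||n|-t|\big)^{-1/4}.$$
For $|n|\le t/2$,
$$|v_n|+|r_n|\lesssim(1+|n|)\,t^{-3/2+\eta}.$$

(b) For each fixed $n$ there is $\alpha_n\in\mathbb C$ with
$$v_n(t)=t^{-3/2}\operatorname{Re}(\alpha_ne^{2it})+O(t^{-14/9+\eta}).$$
As $\bar\beta\to0$, $\alpha_n$ tends to its value in the linear chain.

(c) For each fixed $n$,
$$u_n(t)=\frac P2-\Lambda t^{-2/3}+o(t^{-2/3}),\qquad \Lambda=2^{-4/3}\beta\int_{-\infty}^{\infty}U^3\,dy.$$
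Here $U$ is the solution of
$$U''=yU-3\beta U^3,\qquad U\sim\frac{\tan\nu P}{\nu}\operatorname{Ai}(y)\ \ (y\to+\infty),\qquad \nu^2=\tfrac32\beta. \tag{3}$$
As $\beta\to0$,
$$\frac\Lambda\beta\to\frac{\Gamma(1/3)^2}{2^{10/3}\pi^2}P^3\approx0.072\,P^3. \tag{4}$$

For a unit pulse at a heavy isotope, the linear value is $\alpha_0=e^{-3\pi i/4}/[2\sqrt\pi(m-1)^2]$ [1,3]. It is nonzero, so the exponent $3/2$ in (b) is exact.

By (b), the velocity has no non-oscillating term of order $t^{-3/2}$. By (c), its mean over $[t,2t]$ is
$$\big[(1-2^{-2/3})\Lambda+o(1)\big]\,t^{-5/3}.$$
For a unit pulse this mean has the sign of $\beta$.

The proof uses two corrected fields. For $|j|\ge J$, the first is $z=Lw+\beta tR$, where
$$R_j=\begin{cases}C(w^3)+\gamma w^3,& j\text{ even},\\ 4cw_j^3-\gamma w_{j-1}w_jw_{j+1},& j\text{ odd},\end{cases}\qquad \gamma=\frac{6c}{1+2c^2}. \tag{5}$$
We write
$$\zeta=(C-2c)w=z/t-\beta R,\qquad (\partial-D)z=\beta G.$$
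Appendix B computes $G$ and constructs a local operator $\mathcal B$. The second field is
$$Z=LDz-\beta t\,\mathcal BG\quad(|j|\ge J),\qquad Z=t^2A(4+A^2)w\quad(|j|<J).$$
On the right half, signs are chosen so that the linear parts are still $Lw$ and $LDLw$. Since $C^2=4+D^2$, at fixed sites we have, whenever $t|w|^2$ is bounded there,
$$z=tCw+O(w),\qquad Z=t^2A(4+A^2)w+O(tw). \tag{6}$$

**Proposition 2.** For sufficiently small $\bar\beta$ and $t\ge1$:

1. $|w|\lesssim\mu$ and $|\nabla w|\lesssim\kappa\mu$. For $x>0$, also $|w|\lesssim t^{-5/6}\kappa^{-3/2}$ and, for all $t\ge0$, $|w|\lesssim e^{-x/(2(1+t)^{1/3})}$.
2. $\|z\|\lesssim t^{O(\delta)}$ and $\|\zeta\|\lesssim t^{-5/6}$.
3. $\|\kappa Z\|\lesssim t^{O(\delta)}$, and $\int_t^{2t}Z_j^2\,dt'\lesssim t^{O(\delta)}$ for each fixed $j$.
4. $|w_j|\lesssim(1+|j|)t^{-3/2+O(\delta)}$ for $|j|\le t$.

This is proved in Appendix C. With $\delta\ll\eta$, it contains Theorem 1(a).

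Summation by parts gives two identities that we use repeatedly. For $\phi$ supported in $j<-J$,
$$\begin{aligned}\sum(2-2c)\phi w&=\sum(\phi\zeta-wN\phi),\\ \sum(2+2c)\sigma\phi w&=-\sum\sigma(\phi\zeta+wN\phi).\end{aligned} \tag{7}$$
A sharp cut at $j=-J$ adds $O(|w|_{\rm loc})$.

Let $\varphi_0(c)$ be smooth, equal to $0$ for $c\le1/4$ and to $1$ for $c\ge1/2$. By (7), the sums of $(1-\varphi_0)w$ and of $\sigma w$ over $j\le-J$ are $O(t^{-1/3})$. Since $\sum_{n<0}r_n=u_0$,
$$\sum_j\varphi_0w=2u_0+O(t^{-1/3}). \tag{8}$$
This argument uses only $\|\zeta\|\lesssim t^{-5/6}$ and $|w|_{\rm loc}\lesssim t^{-5/4}$.

## IV. The displacement and the oscillation asymmetry

We prove Theorem 1(c). By Proposition 2(4), it suffices to take $n=0$.

**An incoming test wave.** Fix a large $T$ and put $\tau=T^{2/5}$. Let $\Psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\le t\le T$ define
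$$\Theta_j=\Psi\Big(\frac{|j|/2+t-T}{\tau}\Big),\qquad I=\sum_n\big[\Theta_{2n}m_nv_n+\operatorname{sign}(2n+1)\Theta_{2n+1}r_n\big].$$
Then $I(0)+2u_0(0)=P$. Also $I(T)=O(\tau^2T^{-3/2+O(\delta)})=o(T^{-2/3})$.

Near the defect $\Theta=1$. Hence $\frac d{dt}(I+2u_0)$ equals
$$\sum_{j<0}\sigma(\dot\Theta+D\Theta)w-\beta\sum_{j<0}\chi w^3D\Theta \tag{9}$$
plus its mirror image. Times $t\le T/3$ are negligible by the exponential bound.

The function $\dot\Theta+D\Theta$ is $O(\tau^{-3})$ and varies on the scale $\tau$. By (7), the first sum in (9) is $O(\tau^{-5/2}T^{-5/6}+\tau^{-9/2})$. Its time integral is $O(T^{-4/5})$.

**Only the front contributes.** Put $y=x/t^{1/3}$. Split the time integral of the second sum in (9) smoothly into a piece $|y|\lesssim1$ and dyadic pieces $|y|\approx\lambda$. On a dyadic piece, $d\approx\lambda T^{1/3}$ and $\int\sum|D\Theta|\lesssim d$. We claim that it contributes
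$$O(T^{-2/3}\lambda^{-1/4}). \tag{10}$$

For $y>0$ this follows from $|w|\lesssim T^{-1/3}\lambda^{-3/4}$.

For $y<0$, put $e=Dw$ and $\omega^2=4(1-c^2)\approx\kappa^2$. At odd sites,
$$\dot w=e,\qquad \dot e=-\omega^2w+\iota,\qquad \iota=(C+2c)\zeta-e/t+\beta D^2(\chi w^3),$$
and $\|\iota\|\lesssim t^{-5/6}$. Therefore
$$w^3=-\omega^{-2}\partial(w^2e)-\tfrac23\omega^{-4}\partial(e^3)+O(\kappa^{-2}\mu^2|\iota|).$$
Integration by parts in time bounds the first two terms by
$$d\,\mu^3\kappa^{-1}(\tau^{-1}+d^{-1})\lesssim T^{-2/3}\lambda^{-1/4}.$$
The boundary term at $t=T$ is $O(T^{-3/2})$. By Cauchy–Schwarz, the last term contributes at most
$$\kappa^{-2}\mu^2T^{-5/6}(d^{1/2}+d\tau^{-1/2})\lesssim T^{-2/3}\lambda^{-1/2}.$$
This proves (10). The central piece is $O(T^{-2/3})$, so
$$u_0(t)=P/2+O(t^{-2/3}). \tag{11}$$

**The shape of the front.** By Proposition 2(1), the interpolated functions $y\mapsto t^{1/3}w$ are locally uniformly Lipschitz and are $O((1+|y|)^{-1/4})$. Let $U$ be a subsequential limit as $t\to\infty$.

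The definition of $z$ reads
$$t\,Nw-xw=z-\beta tR.$$
In the variable $y$, the $L^2$ norm of $z$ is $t^{-1/6}\|z\|\to0$. At $c=1$, the correction $R$ reduces to $4w^3$ at even sites and to $2w^3$ at odd sites. Averaging over parity gives $U''=yU-3\beta U^3$.

By the first identity in (7), a smooth removal of the region $|y|\gtrsim\lambda$ changes the sum (8) by $O(\lambda^{-1/2})$. Together with (11), this gives $\int U=P$.

We use the following facts from [12, Sects. 2 and 3]. The real global solutions of $q''=yq\pm2q^3$ that decay at both ends are the Ablowitz–Segur solutions, with $q\sim k\operatorname{Ai}$ at $+\infty$. Their total integrals are $\operatorname{artanh}k$ for the upper sign and $\arctan k$ for the lower sign. So $U$ is uniquely determined and is given by (3). The same argument applies to the other front.

**The coefficient.** On a bounded range of $y$, the support of $D\Theta$ has $t=T/2+O(\tau)$. At fixed $x$, its time integral tends to $1/2$. The factor $\chi$ contributes another $1/2$. By (10), each front therefore adds
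$$-\tfrac14\beta\,(T/2)^{-2/3}\int U^3+o(T^{-2/3})$$
to $2u_0(T)$. This proves the formula for $\Lambda$.

The tail bound (10) is uniform in $\beta$, and $U\to P\operatorname{Ai}$ locally uniformly as $\beta\to0$. Finally, $\int\operatorname{Ai}^3=\Gamma(1/3)^2/(4\pi^2)$ [13, §9.11]. This gives (4). ∎

## V. The particle velocity at the defect

We prove Theorem 1(b). Put $\xi=Dz$, so that
$$(\partial-D)\xi=\beta DG,\qquad L\xi=Z+\beta t\mathcal BG.$$
By Proposition 2 and (B6), $L\xi$ has norm $O(t^{O(\delta)})$ on $J\le|j|\le t$. By Proposition 2(4) and Lemma 3, $|G|\lesssim t^{-2+O(\delta)}$ for $|j|\lesssim t^{1/2}$.

**The oscillation at the cut-off frequency.** The Hankel function $h_j=H^{(1)}_{-j}(2t)$ satisfies $\dot h=Dh$ and $Lh=0$. For $|j|\le t$ it is $O(t^{-1/2})$. Let
$$W_j=t(\xi_{j+1}h_j-\xi_jh_{j+1}).$$
These two equations give
$$W_j-W_{j-1}=h_j(L\xi)_j,$$
$$\dot W_j=h_j(L\xi)_{j+1}+h_{j+1}(L\xi)_j+O(t^{1/2}|DG|).$$

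For $T\le t\le2T$, take a time-independent smooth bump $\phi_j$ with $\sum\phi_j=1$, supported where $-j\approx T^{1/2}$. Put $\overline W=\sum\phi_jW_j$. The first identity gives
$$|\overline W-W_{-J}|\lesssim T^{-1/4+O(\delta)}.$$
In $\partial\overline W$, the coefficient of $(L\xi)_j$ is
$$\phi_{j-1}h_{j-1}+\phi_jh_{j+1}=2c\,\phi_jh_j+(\phi_{j-1}-\phi_j)h_{j-1}.$$
Its $\ell^2$ norm is $O(T^{-5/4})$. Hence $|\partial\overline W|\lesssim T^{-5/4+O(\delta)}$.

Summing over dyadic $T$ shows that, at every fixed exterior site, $W_j$ converges with error $O(t^{-1/4+O(\delta)})$. Since $\xi$ is real, the Wronskian of $h$ and $\bar h$ gives $|W_j\bar h_j-\bar W_jh_j|=\frac2\pi|\xi_j|$, with a fixed constant of proportionality between the two sides. At fixed $j$, $h_j$ is a constant times $t^{-1/2}e^{2it}(1+O(t^{-1}))$. Thus
$$\xi_j=t^{-1/2}\operatorname{Re}(\mathrm{const}_j\,e^{2it})+O(t^{-3/4+O(\delta)}).$$

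By (6), $CAw=\xi/t+O(t^{-5/2+O(\delta)})$ at fixed exterior sites. Near the defect, $A(4+A^2)Aw=O(t^{-2+O(\delta)})$. Fact (A3) of Appendix A, applied to $Aw$, now yields at every fixed site
$$(Aw)_j=t^{-3/2}\operatorname{Re}(\tilde\alpha_je^{2it})+O(t^{-7/4+O(\delta)}). \tag{12}$$

**The remaining part.** Put $g=((4+A^2)w)_{2n}$. By (2) and (6),
$$\dot g=Z_{2n}/t^2+O(t^{-5/2+O(\delta)}).$$
By (11), $\int_t^{t+\tau}g=O(t^{-2/3})$ for $\tau\le t$. Proposition 2(3) then gives
$$|g(t)|\lesssim\tau^{-1}t^{-2/3}+\tau^{1/2}t^{-2+O(\delta)}.$$
With $\tau=t^{8/9}$ we get $g=O(t^{-14/9+O(\delta)})$. Since $4w_{2n}=g-(A^2w)_{2n}$, formula (12) proves the asymptotics in (b).

The remainder is uniform in $\bar\beta$. On bounded time intervals the solution tends to the linear one as $\bar\beta\to0$. Hence $\alpha_n$ tends to its linear value. ∎

## VI. A semi-infinite β-FPUT chain

Consider the uniform chain $n\ge1$ with a free end. At $\Omega=2$ the solution satisfying the boundary condition is $(-1)^n(2n-1)$. For $\Omega>2$ it grows exponentially. So (NL) holds.

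Appendix A applies with this boundary solution in place of one Jost solution. All other arguments treat each half-chain separately. Therefore Theorem 1 holds here too, with $P$ replaced by $2P$ in (c). In particular, the effect discussed in [4] is not restricted to linear chains.

## VII. Conclusion

For weak nonlinearity and a defect satisfying (NL), we have proved the following.

1. The anti-localization persists for all times in an expanding neighborhood of the defect.
2. The velocity at the defect oscillates at the cut-off frequency with amplitude of order $t^{-3/2}$.
3. The oscillation asymmetry has exponent $5/3$ and an explicit coefficient. It is produced by the fronts and does not depend on the defect.

The exponents $5/3$ and $3/2$ differ by only $1/6$, which makes them hard to separate in a simulation. In the displacement the distinction is much clearer, because the drift $t^{-2/3}$ dominates the oscillation.

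The threshold $\beta_0$ is not explicit, and the regime $\bar\beta\approx1$ simulated in [5] is not covered. Defects with a localized mode and the boundary case $K=K_0$ also remain outside the theorem.

## Appendix A: An infinite linear chain with a defect

Write the spectral parameter of $A$ as $\varrho-\varrho^{-1}$ with $|\varrho|\le1$. A resolvent entry is a product of Jost solutions divided by their Wronskian [14]. These are Laurent polynomials in $\varrho$.

On $|\varrho|=1$ with $\varrho\ne\pm i$, the Wronskian is nonzero by conservation of flux. A zero at $\pm i$, or in $0<|\varrho|<1$, would contradict (NL). Thus every resolvent entry is bounded and is smooth on the circle. This has three consequences.

**(A1)** Each entry of $e^{tA}$ has the form $\int e^{2it\sin\theta}\cos\theta\,g(\theta)\,d\theta$ with $g$ smooth and periodic. Hence it is $O(t^{-3/2})$.

**(A2)** Kato's smoothing theorem [15] and Plancherel's identity apply. If $\dot\psi=A\psi+g_1+g_2$ and $g_2$ is supported in a fixed finite set, then at any fixed site
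$$\int_T^{T'}\psi_j^2\,dt\lesssim\|\psi(T)\|^2+\Big(\int_T^{T'}\|g_1\|\,dt\Big)^2+\int_T^{T'}\|g_2\|^2\,dt.$$

**(A3)** Each $\psi_j$ is a fixed linear combination of the values of $A(4+A^2)\psi$ on $|i|\le J+1$ and finitely many values of $C\psi$ on $|i|\ge J$.

To see (A3), suppose all these values vanish. Then $\psi$ is bounded. The sequence $(4+A^2)\psi$ has finite support and is annihilated by $A$, so it is zero. Now (NL) gives $\psi=0$. The claim follows by finite-dimensional linear algebra.

## Appendix B: The corrected fields

### 1. Weights and orders

We have $S^{\pm1}=1+\frac12(N\pm D)$ and $N^2=D^2-4N$. So every polynomial in shifts of $w$ and $z$ can be written in the *variables* $D^lw$, $D^lNw$, $D^lz$, $D^lNz$.

A *monomial* is a product of variables, powers of $t$, $\sigma$ and $1-c$, and a smooth function of $(c,1/t)$. Its *weight* is computed from the table:

| factor | $w$ | $z$, $Z$ | $D$ | $N$ | $1-c$ | $t$ |
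|---|---|---|---|---|---|---|
| weight | 1 | 0 | 1 | 2 | 2 | $-3$ |

Its *order* is the number of variables minus twice the exponent of $t$.

Let $\mathcal F^k$ be the span of monomials of weight at least $k$. Let $\mathcal P^k$ be spanned by $\mathcal F^{k+2}$ and the monomials of weight at least $k$ that contain neither $N$ nor $\sigma$. The Leibniz rules are
$$D(fg)=fDg+gDf+\tfrac12(Df\,Ng+Nf\,Dg),$$
$$N(fg)=fNg+gNf+\tfrac12(Df\,Dg+Nf\,Ng).$$
They give
$$D\mathcal F^k\subset\mathcal F^{k+1},\quad N\mathcal F^k\subset\mathcal F^k,\quad D\mathcal P^k\subset\mathcal P^{k+1},\quad N\mathcal P^k\subset\mathcal F^{k+2}. \tag{B1}$$
Also $\mathcal P^k\mathcal P^l\subset\mathcal P^{k+l}$.

### 2. The first field

**Lemma 3.** We have $G=G^++\sigma G^-$ with $G^\pm\in\mathcal P^3$. The monomials of $G$ have the types $w^2z$, $w^3$ and $tw^5$. The $z$-free part of $G^+$ belongs to $\mathcal F^4$.

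*Proof.* Write $s=Cw=2cw+\zeta$, $e=Dw$, $w_\pm=w_{j\pm1}$ and $\Pi=w_-ww_+$. Since $LD=DL-C$,
$$G=\partial(tR)-C(\chi w^3)-tD\big[R-(C-2c)(\chi w^3)\big].$$
The bracket equals $\gamma w^3$ at even sites and $6cw^3-\gamma\Pi$ at odd sites. We use the identities
$$e_\pm=\pm(s_\pm-2w),\qquad C(w^2e)=D(w^2s)-2wse,$$
$$D\Pi=wD(ws)-w^2e,\qquad D(w^3)=e(s^2-w_+w_-).$$
At both parities, the coefficient of $tw^2e$ is $\pm[(4c^2+2)\gamma-12c]$, which vanishes by (5). Up to $t^{-1}$ times cubic terms, what remains is
$$\begin{aligned}G_{\rm even}={}&3tD(w^2\zeta)+t\gamma wD(w\zeta)+(2c\gamma-6)twe\zeta+3\beta t\gamma w^2D(w^3)\\&+(\gamma-c\gamma')w^3-\gamma wC(w^2)-\tfrac12\gamma'C\Pi,\\[2pt] G_{\rm odd}={}&-t\gamma e(s+2cw)\zeta-\tfrac12t\gamma w(sD\zeta-eC\zeta)\\&-\beta t\gamma w\big[w_-(Dw^3)_++w_+(Dw^3)_-\big]+(\gamma+c\gamma')\Pi+\tfrac12\gamma'C(w^3).\end{aligned}$$
After substituting $\zeta=z/t-\beta R$, both formulas lie in $\mathcal P^3$ and have the stated types.

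It remains to find the $z$-free terms of weight exactly 3. For this we put $c=1$, $\gamma=2$, $\gamma'=-2/3$. We replace $\zeta$ by $-4\beta w^3$ at even sites and by $-2\beta w^3$ at odd sites.

The coefficient of $\beta tw^4e$ is then $-30-16+8+18=-20$ in $G_{\rm even}$, and $16+16-12=20$ in $G_{\rm odd}$. The coefficients of $w^3$ are $-2/3$ and $2/3$. Both cancel in $G^+=\frac12(G_{\rm even}+G_{\rm odd})$. ∎

Now $(\partial-D)w\in\mathcal F^4$ and $(\partial-D)z\in\mathcal F^3$. The Leibniz rules therefore also give
$$\partial\mathcal F^k\subset\mathcal F^{k+1},\qquad \partial\mathcal P^k\subset\mathcal P^{k+1},\qquad (\partial-D)\mathcal P^k\subset\mathcal F^{k+3}. \tag{B2}$$

### 3. The second field

**Lemma 4.** There is a polynomial $\mathcal B$ in $\partial,C,D$, with coefficients smooth in $c$, such that $(\partial-D)Z=\beta G_2$ outside the defect. For $0\le c\le2$ near and inside the fronts, $G_2$ is a sum of monomials of weight at least 3 and order at least 3. Their types are
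$$t^kw^aZ\ \ (k\le0),\qquad t^kw^az^2\ \ (k\le0),\qquad t^kw^az\ \ (k\le1),\qquad t^kw^a\ \ (k\le2).$$

*Proof.* For any $\mathcal B$,
$$G_2=t\mathcal RG-\mathcal BG,\qquad \mathcal R=(C-2c)D-(\partial-D)\mathcal B.$$

*Choice of $\mathcal B$.* Freeze $c=\cos\theta\in[0,1)$ and consider the modes
$$(\pm1)^je^{iq(j\theta+2t\sin\theta)},\qquad |q|\le5. \tag{B3}$$
On them $\partial=2iq\sin\theta$, $C=\pm2\cos\vartheta$ and $D=\pm2i\sin\vartheta$, where $\vartheta=q\theta$. The symbol of $\mathcal R$ vanishes on (B3) if the symbol of $\mathcal B$ equals
$$F_\pm=\frac{2(\cos\vartheta\mp\cos\theta)\sin\vartheta}{\vartheta\theta^{-1}\sin\theta\mp\sin\vartheta}.$$
For $|q|\ge2$ the denominator is nonzero, since $|\sin q\theta|<|q|\sin\theta$. It vanishes only for $q=0$, or for $|q|=1$ with the upper sign. In those cases the numerator also vanishes and no condition is needed.

Near $\theta=\vartheta=0$, cancel the factor $\vartheta(\vartheta^2-\theta^2)$ in $F_+$ and the factor $\vartheta$ in $F_-$. Both functions become analytic in $(\vartheta^2,\theta^2)$, and $F_-(0,0)=2$. Take
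$$\tfrac12(F_++F_-)+\tfrac14(F_+-F_-)(C\cos\vartheta-iD\sin\vartheta),\qquad \vartheta=\frac{\theta\,\partial}{2i\sin\theta}.$$
Replace its dependence on $\partial$ by the Lagrange polynomial at the eleven nodes $2iq\sin\theta$. By Hermite's contour formula, the coefficients are analytic near $c=1$. Elsewhere the nodes are distinct, and we assign zero to the unneeded values. Join the two choices by a partition of unity in $c$, and cut off beyond a neighborhood of $c=1$.

The resulting $\mathcal B$ is real and is even under $(\partial,D)\mapsto(-\partial,-D)$. It equals 2 at $c=1$, $\partial=D=0$, $C=-2$.

*Weight.* By (B1) and (B2), $\mathcal B\mathcal P^3\subset\mathcal P^3$ and $\mathcal RG^+\in\mathcal F^6$. Next,
$$\mathcal R(\sigma G^-)=\sigma\big[(C+2c)D-(\partial+D)\tilde{\mathcal B}\big]G^-,$$
where $\tilde{\mathcal B}$ is $\mathcal B$ with $(C,D)$ replaced by $(-C,-D)$. The operator $\tilde{\mathcal B}-2$ maps $\mathcal P^3$ into $\mathcal F^5$. Moreover,
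$$(C+2c)D-2(\partial+D)=(N-2(1-c))D-2(\partial-D).$$
Hence $\mathcal R(\sigma G^-)\in\mathcal F^6$, and so $G_2\in\mathcal F^3$.

*Order.* Differentiating a coefficient, or using a nonlinear term of the equations for $w$ and $z$, raises the order by at least 2. So the only terms of $G_2$ of order below 3 have order 1 and the types $tw^2z$, $tw^3$, $t^2w^5$.

In these terms, substitute repeatedly
$$\begin{aligned}Nw&=-2(1-c)w+[z/t-\beta R],\\ NDz&=-2(1-c)Dz+[Z/t+\beta\mathcal BG],\end{aligned} \tag{B4}$$
together with their consequences under $D$ and $N+4$, using $D^2=(N+4)N$. No substitution lowers the weight. Each square bracket produces terms of order at least 3, of the listed types, and we do not reduce those further.

After finitely many steps, the part of order 1 is a polynomial in the six variables $w$, $Dw$, $z$, $Dz$, $Nz$, $D^2z$. Evaluate it, with $c$ frozen, on
$$w=\operatorname{Re}(p_1e^{i(j\theta+2t\sin\theta)}),\qquad z=\operatorname{Re}(p_2e^{i(j\theta+2t\sin\theta)})+p_3+p_4\sigma.$$
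The six variables then take arbitrary values, while the leading part of $G$ is a sum of modes (B3). So the polynomial vanishes identically for $c<1$. By analyticity it also vanishes near $c=1$. ∎

### 4. The sizes of the remainders

Suppose $|w|\lesssim\mu$ and $|\nabla w|\lesssim\kappa\mu$. Then (B4) gives
$$|Nw|+|D^2w|\lesssim\kappa^2\mu+|z|/t. \tag{B5}$$

Consider a monomial of weight and order at least 3. Let it contain $t^k$, $a$ variables $w$, and $b$ variables $z$ or $Z$. Let $g$ be the weight carried by its factors $D$, $N$ and $1-c$. Then
$$t^k\mu^a\le\mu^{3-b}\kappa^p,\qquad p=a+b-3-3k\ge\max(-k,\,b-g).$$
If $g\ge1$, we gain a factor $\kappa$, or we replace $z$ or $Z$ by its difference $\nabla$. For $b=0$ and $g\ge2$, we gain $\kappa^2$, up to the last term of (B5). Going through the types in Lemmas 3 and 4 gives
$$\begin{aligned}|G^\pm|+|\mathcal BG|&\lesssim\mu^2(|\nabla z|+\kappa|z|)+\mu^3,\\ |G^+|+|\nabla G^-|&\lesssim\mu^2(|\nabla z|+\kappa|z|)+\kappa\mu^3.\end{aligned} \tag{B6}$$
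With $\Xi=|z|+|\nabla z|/\kappa$, it also gives
$$\kappa|G_2|\lesssim t^{-1}\Big[|\nabla Z|+\kappa|Z|+\Xi\big(1+(t\kappa^3)^{1/2}|z|\big)\Big]+\kappa\mu^3. \tag{B7}$$

## Appendix C: Proof of Proposition 2

### 1. The continuity argument

By (A1), choose $\mathcal K'$ so that the linear solution obeys $|w|_{\rm loc}\le\frac14\mathcal K't^{-5/4}$. Assume on an interval $[1,T_*]$ that
$$|w|\le\mathcal K\mu,\qquad |\nabla w|\le\mathcal K\kappa\mu,\qquad |w|_{\rm loc}\le\mathcal K't^{-5/4}. \tag{C1}$$
We shall improve both constants by a factor of 2.

The choices are made in the order $\delta$, $\mathcal K'$, $\mathcal K$, $\beta_0$. The symbol $\varepsilon$ denotes $\bar\beta$ times a constant depending on the first three, so it is as small as we wish. In Subsections 1–3, implied constants do not depend on $\mathcal K$. On bounded time intervals the solution is close to the linear one in exponentially weighted norms. So the estimates may start at a fixed large time $t_0$.

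Weight the conserved energy density by $e^{\lambda|j|}$, with $\lambda=(1+T)^{-1/3}$. By (C1), the logarithmic growth rate of the weighted energy is at most
$$2\lambda+O\big(\lambda^3+\varepsilon\lambda(1+t)^{-2/3}\big),$$
apart from an integrable source $O(|w|^2_{\rm loc})$. Integrating over $[0,T]$ proves the exponential bound in Proposition 2(1). Consequently the region $x\ge t^{1/3}\log^2t$ contributes only rapidly decaying terms. We omit it from the energy estimates.

### 2. The first energy estimate

Let $\dot Y=DY+g$, and let $\varpi(t,x)$ be a weight. Summation by parts gives, up to terms near the defect,
$$\partial\sum\varpi Y^2=-\sum\varpi_x(\nabla Y)^2+\sum\big(\varpi_t+O(\varpi_{xxx})\big)Y^2+2\sum\varpi Yg. \tag{C2}$$
Here $\varpi_x$ is the outward increment across a bond, and $\varpi_t$ is taken at fixed $x$. We use the weight
$$\rho=\exp\big[\delta\operatorname{arsinh}(\delta x/t^{1/3})\big].$$
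It satisfies $\rho_x=\delta\rho/d$ and $|\rho_t|+|\rho_{xxx}|\le O(\delta)\rho/t$. In the relevant region $\rho^{\pm1}\lesssim t^{O(\delta)}$.

Apply (C2) to $z$ on $|j|\ge J$. In the term containing $\sigma G^-$, sum by parts using $\sigma=-\frac12\nabla\sigma$. Then (B6), Young's inequality and $d\mu^4=1/t$ bound the source term by
$$\varepsilon\sum\rho\Big[\frac{(\nabla z)^2}d+\frac{z^2}t+d\mu^6\Big]+O(\rho\,t|w|_{\rm loc}^2).$$

The boundary flux is $\rho\,\Phi(z)$, where $\Phi(\psi)=2\psi_{-J}\psi_{1-J}-2\psi_J\psi_{J-1}$. By (6),
$$\Phi(z)=t^2\Phi(Cw)+O(t|w|^2_{\rm loc}).$$
Introduce the quadratic form
$$Q=4\|w\|^2-\|Aw\|^2-\sum_{|j|\ge J}(Cw)_j^2.$$
It involves only the sites $|j|\le J$. Its first two terms are conserved by the linear flow, so
$$\dot Q=-\Phi(Cw)+O(\bar\beta|w|^4_{\rm loc}).$$
Thus adding $\rho_Jt^2Q=O(t^{-1/2+O(\delta)})$ to the energy cancels the flux. The remaining local terms are $O(t^{-3/2+O(\delta)})$. Gronwall's inequality gives
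$$\|z(t)\|^2+\int_{t_0}^t\|\Xi\|^2\,\frac{dt'}{t'}\lesssim t^{O(\delta)},\qquad \|\zeta\|\lesssim t^{-5/6}. \tag{C3}$$

### 3. The pointwise bound for $w$

**Near and beyond the front.** Write
$$\sum_j\varphi_0w_je^{-ij\theta}=e^{2it\sin\theta}\hat f(\theta).$$
Then $\|\hat f'\|_{L^2}\approx\|L(\varphi_0w)\|\lesssim t^{1/6}$. By (8) and (C1), $|\hat f(0)|\lesssim1$. So $|\hat f|\lesssim1+t^{1/6}|\theta|^{1/2}$.

In the inverse transform the phase has derivative $-x-2t(1-\cos\theta)$. Suppose $x\ge-\lambda t^{1/3}$ with $\lambda$ fixed. Then this derivative has modulus $\gtrsim t(\kappa^2+\theta^2)$, except possibly on $|\theta|\lesssim t^{-1/3}$ when $x\le t^{1/3}$. Estimate that interval directly, and integrate by parts once elsewhere. With constants depending on $\lambda$, we get
$$|w|\lesssim t^{-5/6}\kappa^{-3/2}\le\mu,\qquad |\nabla w|\lesssim t^{-5/6}\kappa^{-1/2}\le\kappa\mu. \tag{C4}$$

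**Behind the front.** For a sequence $\psi$ put
$$H_j[\psi]=\psi_j^2+\psi_{j+1}^2-(c_j+c_{j+1})\psi_j\psi_{j+1}.$$
For $x\le-t^{1/3}$ this is comparable to $(\nabla\psi)^2+\kappa^2\psi^2$. Direct calculation gives
$$H_j-H_{j-1}=(D\psi)\,(C-2c)\psi+\frac{\psi\,C\psi}{2t}. \tag{C5}$$
Hence, on an interval of length $O(d)$ on which $d$ stays comparable,
$$\max\sqrt H\lesssim\min\sqrt H+\sum|(C-2c)\psi|. \tag{C6}$$

Fix a ray $c=c_0\in[0,1)$ and put $\kappa_0=\sqrt{1-c_0}$. Take $T$ with $X=T\kappa_0^3\ge X_0\gg1$. Let $\omega=\kappa_0^2X^{-1/2}$ and $\phi=\phi_0((c-c_0)/\omega)$, where $\phi_0\ge0$ is a bump on $[1,2]$ with integral 1. For $T\le t\le2T$, this window contains $\ell\approx T\omega=X^{1/2}/\kappa_0$ sites. Define
$$\mathcal E=\kappa_0\omega^{-1}\sum\phi\,(w^2+\tfrac12bw^4).$$
With $\phi'=\partial_c\phi$, the local conservation of energy gives
$$\partial\sum\phi\,(w^2+\tfrac12bw^4)=\frac1{2t}\sum\phi'w\zeta+O\big(\varepsilon\mu^4+\mathcal K^2\mu^2\ell^{-2}\big).$$
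By (C3), it follows that $|t\dot{\mathcal E}|\lesssim\mathcal K^2X^{-1/12}$.

By (C5), the quantity $tH[w]/\kappa_0$ varies by $O(\mathcal K^2X^{-1/12})$ between the ray and any site of the window. Also,
$$\sum\tfrac12(\phi_j+\phi_{j+1})H_j=2\sum\phi(1-c^2)w^2-\sum\phi\,cw\zeta+O(\mathcal K^2\mu^2/\ell).$$
On the ray we therefore have
$$tH/\kappa_0=(1+c_0)\mathcal E+O(\mathcal K^2X^{-1/12}).$$
So $tH/\kappa_0$ changes by $O(\mathcal K^2X^{-1/12})$ during $[T,2T]$.

Sum these changes over dyadic times, starting from $X\approx X_0$. At the start, either (C4) applies or the time is bounded. We obtain
$$tH/\kappa_0\le\operatorname{const}(X_0)+O(\mathcal K^2X_0^{-1/12}).$$
Choosing first $X_0$ and then $\mathcal K$ large improves the first two bounds in (C1).

### 4. The pointwise bound for $z$

Put
$$\mathcal N=\|\nabla Z\|+\|\kappa Z\|,\qquad M=1+\sup_{t_0\le t\le T}\mathcal N.$$
We claim that, for $t\le T$,
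$$|z|\lesssim(t\kappa^3)^{-1/2}M^{1/2}t^{O(\delta)}. \tag{C7}$$
For $|x|\le t^{1/3}\log^2t$ this follows from (C3). So take a site $j_*$ farther behind the front.

Let $\Gamma$ equal 1 at the sites $j_*-1,j_*-3,\dots$ and 0 elsewhere. Let $\mathcal G$ solve $(C-2c)\mathcal G=\Gamma$ and vanish for $j\ge j_*-1$. Then $-D(C-2c)\mathcal G=\mathbf 1_{j_*}$. The sequence $\psi=D\mathcal G$ satisfies
$$(C-2c)\psi=-\mathbf 1_{j_*}-C\mathcal G/t,\qquad 4(1-c^2)\mathcal G=(C+2c)\Gamma-D\psi-\psi/t.$$
So (C5) and Gronwall's inequality give $H[\psi]\lesssim1$ within distance $d/10$ of $j_*$. Within a distance $\ell\le d/10$, therefore,
$$|D\psi|\lesssim1,\qquad |\psi|\lesssim\ell,\qquad |\mathcal G|\lesssim\min(\ell^2,\kappa^{-2}).$$

Cut $\mathcal G$ off smoothly on the scale $\ell$. Applying $-D(C-2c)$ now gives $\mathbf 1_{j_*}$ plus an error $O(1/\ell)$ on $O(\ell)$ sites. Pairing with $z$ yields
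$$|z_{j_*}|\lesssim\ell^{-1/2}\|z\|+\kappa^{-2}\ell^{1/2}\,\|(C-2c)Dz\|_{\text{window}}.$$
By (B6) and (C3), the last norm is $O(t^{-1+O(\delta)}M/\kappa)$. Taking $\ell=\lceil t\kappa^3/(40M)\rceil$ proves (C7).

Fact (A3) and (6) now give
$$|w|_{\rm loc}\lesssim t^{-3/2+O(\delta)}M^{1/2}+t^{-2}\mathcal N. \tag{C8}$$

### 5. The second energy estimate

By (6) and Lemma 4,
$$\dot Z=AZ+\beta G_2+g.$$
Here $G_2$ is retained only for $|j|>5J/4$. The source $g$ is supported on the remaining sites and is $O(t|w|_{\rm loc})$.

We shall use the crude bound $\mathcal N\lesssim t^2$. With (C8) it gives
$$t|w|_{\rm loc}+t^{-1}|Z|_{\rm loc}\lesssim t^{-1/2+O(\delta)}M^{3/4}. \tag{C9}$$
Apply (A2) to $Z$ cut off smoothly to $|c|\le1/2$. By (B7), (C7) and (C9), on each dyadic interval within $[t_0,T]$,
$$\int|Z|^2_{\rm loc}\,dt\lesssim T^{O(\delta)}M^2. \tag{C10}$$

Put $Y=(S-c)Z$ and $Y'=(S^{-1}-c)Z$. Outside the defect,
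$$(\partial-D)Y=\beta(S-c)G_2-\frac{Y+Y'}{2t}.$$
Near the defect, $Y$ obeys the equation with the skew operator $SAS^{-1}$, with a source $O(t|w|_{\rm loc}+|Z|_{\rm loc}/t)$.

Expanding the squares and shifting indices shows that both $\sum\rho Y^2$ and $\sum\rho Y'^2$ equal
$$\sum\rho\big[|c|(\nabla Z)^2+(1-|c|)^2Z^2\big]+O(t^{-1/3+O(\delta)}\mathcal N^2). \tag{C11}$$
Since $2Y(Y+Y')\ge Y^2-Y'^2$, the last term in the equation for $Y$ increases $\sum\rho Y^2$ at a rate of at most $O(t^{-4/3+O(\delta)}\mathcal N^2)$.

Define
$$E=\sum\rho\,(Y^2+\delta\kappa^2Z^2).$$
It is comparable to $\sum\rho[(\nabla Z)^2+\kappa^2Z^2]$. Apply (C2) to $Y$ with the weight $\rho$, and to $Z$ with the weight $\varpi=\rho\kappa^2$. The second weight satisfies
$$|\varpi_x|\le2\rho/t,\qquad \varpi_t+O(\varpi_{xxx})\le O(\delta)\varpi/t,$$
because $d^{-3}\le\delta^3/t$. By (C11), its terms contribute at most $O(\delta)E/t$, up to the error already displayed.

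In the source term for $Y$, move $S-c$ onto $\rho Y$. The two source terms together are then bounded by
$$\varepsilon\sum\rho\,(\nabla Y)^2/d+\varepsilon E/t+\varepsilon\sum\rho\,d\,G_2^2.$$
The first sum is absorbed by the negative term in (C2). The last is estimated by (B7) and (C7). Altogether,
$$\dot E\le\frac{O(\delta)}tE+O(t^{O(\delta)})\Big[t^{-4/3}\mathcal N^2+\frac{1+M\|\Xi\|^2}t+t^{-1/2}M^{3/4}|Z|_{\rm loc}\Big].$$

The bound $\mathcal N\lesssim t^2$ gives $t^{-1/3}\mathcal N^2\lesssim M^{11/6}$. Integrating, and using (C3) and (C10), we find
$$M^2\lesssim T^{O(\delta)}M^{11/6},\qquad\text{hence}\qquad M\lesssim T^{O(\delta)}.$$

### 6. Closing the argument

Now (C8) gives $|w|_{\rm loc}\lesssim t^{-3/2+O(\delta)}$. This improves the last bound in (C1) for all $t$ beyond a fixed time. Before that time, the bound is improved by closeness to the linear solution. So (C1) holds for all $t\ge1$.

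Proposition 2(1) and (2) follow from (C1), (C3), (C4) and the exponential bound. Part (3) follows from the bound on $M$ and from (C10), whose proof applies at any fixed site. Finally, (C7) gives $|\zeta|\lesssim t^{-3/2+O(\delta)}$ for $|j|\le t$, and (C6) then yields part (4). ∎
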